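\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\link}{\operatorname{link}}
\newcommand{\skel}{\operatorname{skel}}
\newcommand{\VD}{\mathrm{VD}}

\begin{document}

\title[Modular chains and vertex-decomposability]{Modular chains and vertex-decomposability:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E45; Secondary 06A07, 06C05.}

\begin{abstract}
Suppose that a finite lattice has a modular chain of length $r$, or is graded and has a left-modular chain of length $r$. Settling a conjecture of Hersh, Woodroofe showed that the $(r-2)$-skeleton of its order complex is vertex-decomposable. We give a short and self-contained proof of this theorem and of its refinements to higher skeleta.

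The proof deletes elements from the top down until a cone remains. Each link that arises is a join of two posets attached to smaller intervals, so one induction on intervals is enough. No lexicographic order on chains is used.
\end{abstract}

\maketitle

\section{Introduction}

A chain of modular elements constrains the topology of a lattice. If the chain is maximal, then the lattice is supersolvable in the sense of Stanley \cite{Stanley}, and Bj\"orner \cite{Bjorner} showed that its order complex is shellable. For a modular chain of length $r$ that need not be maximal, Hersh and Shareshian \cite{HS} showed that the order complex is $(r-3)$-connected. Hersh conjectured that the $(r-2)$-skeleton is in fact pure and shellable, and Woodroofe proved more:

\begin{thm}[Woodroofe \cite{Woodroofe}]\label{thm:main}
Let $\mathbf m=\{\hat0=m_0<m_1<\dots<m_r=\hat1\}$ be a left-modular chain in a finite lattice $L$. Assume that $\mathbf m$ is modular or that $L$ is graded.
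\begin{enumerate}
\item The $(r-2)$-skeleton of $|L|$ is pure of dimension $r-2$ and vertex-decomposable, hence shellable.
\item If the $(r-1)$-skeleton of $|L|$ is pure, then it too is vertex-decomposable.
\item If $L$ is graded and $s$ of the intervals $[m_{i-1},m_i]$ have length at least $2$, then the $(r+s-2)$-skeleton of $|L|$ is pure of dimension $r+s-2$ and vertex-decomposable.
\end{enumerate}
\end{thm}

The proof in \cite{Woodroofe}, which is the only one we know of, develops a theory of \emph{quasi-$CL$-labelings} and extends to it an argument of Bj\"orner and Wachs \cite[Section 11]{BW97}. A shedding vertex is read off from a lexicographically last chain with one descent, and a technical lemma shows that the labeling survives its deletion. The modular case also uses the theorem that a modular chain and any second chain generate a distributive sublattice. Later work of Schweig and Woodroofe \cite{SW} shells lattices under a different modularity hypothesis, again by a lexicographic method.

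Our purpose is to prove Theorem \ref{thm:main} without this machinery. For part (1), the idea is as follows. Choose an atom $a\le m_1$, and delete the elements that are not above $a$, larger elements first. When $x$ is deleted, its link is the join
\[
(\hat0,x)*[x\vee a,\hat1).
\]
Induction applies to both factors, and the omitted interval $[x,x\vee a]$ accounts for only one step of $\mathbf m$. What remains at the end is the cone $[a,\hat1)$. To obtain parts (2) and (3) as well, we carry out the deletion in two stages.

The result is Theorem \ref{thm:weight}, which holds for any left-modular chain in any lattice. It gives exactly the bound that \cite[Theorem 4.3]{Woodroofe} gives for the left-modular labeling. We do not reprove the results of \cite{Woodroofe} on abstract labeled posets or on discrete Morse matchings, and we make no use of them.

\medskip
Several ingredients come from earlier work. The labeling goes back to Stanley \cite{Stanley}, Bj\"orner \cite{Bjorner} and Liu \cite{Liu}. The weight that we put on chains and the projection in Lemma \ref{lem:count} are from \cite{Woodroofe}. The recursive condition $\VD_n$ is that of Engstr\"om and Nor\'en \cite{EN}, who, following Ziegler \cite{Ziegler}, also delete vertices until a cone appears. Removing the elements of a lattice one at a time is a familiar technique (see e.g.\ \cite{Kozlov}), and filters generated by an initial set of atoms appear in recursive atom orderings \cite{BW83}. Our contribution is the order of deletion and the resulting induction on intervals.

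\medskip
Section \ref{sec:background} fixes notation and proves two elementary lemmas on vertex-decomposability. Section \ref{sec:labeling} defines the labeling and counts the labels on a maximal chain. In Section \ref{sec:VD} we prove Theorem \ref{thm:main}, and then note that the same deletions decompose the whole lattice when the steps of $\mathbf m$ are short.

Finiteness is assumed throughout, and lattices have at least two elements.

\section{Notation and background}\label{sec:background}

\subsection{Modular and left-modular elements}

An element $m$ of a lattice is \emph{left-modular} if
\[
(y\vee m)\wedge z=y\vee(m\wedge z)\qquad\text{whenever }y\le z.
\]
It is \emph{modular} if, in addition,
\[
(m\vee y)\wedge z=m\vee(y\wedge z)\qquad\text{whenever }m\le z.
\]
A chain is called (left-)modular when all of its elements are.

\subsection{Posets and complexes}

We identify a poset with the simplicial complex of all its chains, and write $|L|$ for the open interval $(\hat0,\hat1)$ of a lattice $L$. The empty poset gives the complex $\{\emptyset\}$, which counts as a simplex with no vertices. If each element of $P$ lies below each element of $Q$, then $P\cup Q$ is the simplicial join $P*Q$. In particular, $[y,v)$ is the cone $\{y\}*(y,v)$ if $y<v$, and is empty if $y=v$. We put $P_{<x}=\{y\in P:y<x\}$, and define $P_{>x}$ similarly.

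\subsection{Vertex-decomposability}

A vertex $x$ of a complex $\Delta$ is a \emph{shedding vertex} if no facet of $\link_\Delta x$ is a facet of $\Delta\setminus x$. The complex is \emph{vertex-decomposable} if it is a simplex, or has a shedding vertex whose deletion and link are vertex-decomposable. Such complexes are shellable \cite{PB,BW97}. We write $\skel_j\Delta$ for the complex of faces of dimension at most $j$.

For an integer $n$, say that $\Delta$ is $\VD_n$ if
\begin{enumerate}
\item[(a)] $\Delta$ is a simplex with at least $n$ vertices, or
\item[(b)] $\Delta$ has a vertex $x$ such that $\Delta\setminus x$ is $\VD_n$ and $\link_\Delta x$ is $\VD_{n-1}$.
\end{enumerate}
There is no shedding condition to check in (b). An immediate induction shows that $\VD_n$ implies $\VD_{n-1}$. The next lemma is known (see \cite{EN}, and compare \cite[Lemma 6.12]{Jonsson}).

\begin{lem}\label{lem:VD}
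\leavevmode
\begin{enumerate}
\item If $\Sigma$ is $\VD_p$ and $\Gamma$ is $\VD_q$, then $\Sigma*\Gamma$ is $\VD_{p+q}$.
\item If $\Delta$ is $\VD_n$ with $n\ge0$, then $\skel_{n-1}\Delta$ is pure of dimension $n-1$ and vertex-decomposable.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are by induction on the number of vertices.

(1) If both factors satisfy (a), then so does the join. Otherwise we may assume that $\Sigma$ satisfies (b) at $x$. The deletion and link of $x$ in the join are $(\Sigma\setminus x)*\Gamma$ and $(\link_\Sigma x)*\Gamma$, and induction applies.

(2) If $n=0$, or if $\Delta$ is a simplex with exactly $n$ vertices, then the skeleton is a simplex with $n$ vertices. Otherwise (b) holds at some $x$, since a larger simplex satisfies (b) at every vertex. The deletion and link of $x$ in $\skel_{n-1}\Delta$ are $\skel_{n-1}(\Delta\setminus x)$ and $\skel_{n-2}(\link_\Delta x)$. By induction they are vertex-decomposable and pure, of dimensions $n-1$ and $n-2$. So $\skel_{n-1}\Delta$ is pure of dimension $n-1$, and $x$ is a shedding vertex of it.
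\end{proof}

Deleting from the top down gives an analogue of Quillen's fiber lemma \cite{Quillen} for an inclusion of posets.

\begin{lem}\label{lem:delete}
Let $U$ be a subposet of $P$. If $U$ is $\VD_n$, and $P_{<x}*U_{>x}$ is $\VD_{n-1}$ for every $x\in P\setminus U$, then $P$ is $\VD_n$.
\end{lem}

\begin{proof}
Delete the elements of $P\setminus U$ one at a time, always choosing a maximal one among those that remain. When $x$ is reached, nothing below it has been deleted, and the surviving elements above it are those in $U$. Its link is therefore $P_{<x}*U_{>x}$. Now apply (b) repeatedly.
\end{proof}

\section{The left-modular labeling}\label{sec:labeling}

From now on, $\mathbf m=\{\hat0=m_0<\dots<m_r=\hat1\}$ is a left-modular chain in a lattice $L$. For $u<v$ in $L$, put
\[
\lambda(u,v)=\min\{i: u\wedge m_i\ne v\wedge m_i\}\in\{1,\dots,r\}.
\]
The \emph{label} of a cover relation $y\lessdot z$ is $\lambda(y,z)$. Since meeting with $m_i$ preserves order,
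\begin{equation}\label{eq:min}
\lambda(u,v)=\min\{\lambda(u,x),\lambda(x,v)\}\qquad\text{for }u<x<v.
\end{equation}
Thus $\lambda(u,v)$ is the least label on every maximal chain of $[u,v]$.

If $y\lessdot z$, then the element $y\vee(m_i\wedge z)=(y\vee m_i)\wedge z$ is either $y$ or $z$. Asking when it is $z$, we find that
\begin{equation}\label{eq:cover}
\lambda(y,z)\le i\iff z\wedge m_i\not\le y\iff z\le y\vee m_i.
\end{equation}

For a saturated chain $\mathbf c$, let $n_i(\mathbf c)$ be the number of its cover relations with label $i$. Let $h_i$ be the greatest length of a chain in $[m_{i-1},m_i]$.

\begin{lem}\label{lem:count}
Let $\mathbf c$ be a maximal chain of $L$, and let $1\le i\le r$.
\begin{enumerate}
\item We have $n_i(\mathbf c)\le h_i$, with equality if $L$ is graded.
\item If $\mathbf m$ is modular, then $n_i(\mathbf c)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
As $x$ runs up $\mathbf c$, the element $\pi(x)=(m_{i-1}\vee x)\wedge m_i$ increases weakly from $m_{i-1}$ to $m_i$.

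(1) If $y\lessdot z$ has label $i$, then $\pi(y)<\pi(z)$. For otherwise
\[
z\wedge m_i\le\pi(y)\wedge z\le(y\vee m_{i-1})\wedge z=y,
\]
contrary to \eqref{eq:cover}. Hence $n_i(\mathbf c)\le h_i$. If $L$ is graded, then both sides sum over $i$ to the length of $L$, which forces equality.

(2) Take $y\lessdot z$ in $\mathbf c$ with $\pi(y)\ne\pi(z)$. Then $z\not\le y\vee m_{i-1}$, so $\lambda(y,z)\ge i$. By modularity $\pi(x)=m_{i-1}\vee(x\wedge m_i)$, so also $y\wedge m_i\ne z\wedge m_i$, and $\lambda(y,z)\le i$.
\end{proof}

\section{Vertex-decomposability of skeleta}\label{sec:VD}

The \emph{weight} of a saturated chain $\mathbf c$ is $\sum_i\min\{n_i(\mathbf c),2\}$. That is, we count its labels, but count none more than twice. For $u\le v$, let $d(u,v)$ be the least weight of a maximal chain of $[u,v]$, so that $d(v,v)=0$. Concatenating chains shows that
\begin{equation}\label{eq:triangle}
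d(u,v)\le d(u,x)+d(x,v)\qquad\text{for }u\le x\le v.
\end{equation}
Along with each open interval $(u,v)$, we consider its subposet
\[
F(u,v)=\{x\in(u,v):\lambda(u,x)=\lambda(u,v)\}.
\]

\begin{thm}\label{thm:weight}
For all $u<v$ in $L$, both $F(u,v)$ and $(u,v)$ are $\VD_{d(u,v)-1}$. In particular, if $d=d(\hat0,\hat1)$, then $\skel_{d-2}|L|$ is pure of dimension $d-2$ and vertex-decomposable.
\end{thm}

\begin{proof}
We use induction on the size of $[u,v]$. The inductive hypothesis and Lemma \ref{lem:VD}(1) give that
\begin{equation}\label{eq:cone}
[y,v)\text{ is }\VD_{d(y,v)}\qquad\text{for }u<y\le v.
\end{equation}
Let $k=\lambda(u,v)$. Then $v\wedge m_k\not\le u$, so we may choose $a$ with $u\lessdot a\le u\vee(v\wedge m_k)$. We claim that
\begin{equation}\label{eq:key}
\text{for }x\in[u,v],\text{ every cover relation in }[x,x\vee a]\text{ has label }k.
\end{equation}
Indeed, such a cover $y\lessdot z$ lies in $[u,v]$, so its label is at least $k$. As $z\le x\vee a\le y\vee m_k$, its label is at most $k$ by \eqref{eq:cover}.

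In particular $\lambda(u,a)=k$, and so \eqref{eq:min} gives
\[
[a,v)\subseteq F(u,v)\subseteq(u,v).
\]
The first of these posets is $\VD_{d(u,v)-1}$, by \eqref{eq:cone} and the inequality $d(u,v)\le1+d(a,v)$. We apply Lemma \ref{lem:delete} to each inclusion in turn. Each time, we must show that $P_{<x}*U_{>x}$ is $\VD_{d(u,v)-2}$ for $x\in P\setminus U$.

\smallskip
\noindent\emph{Step 1: $U=[a,v)$ and $P=F(u,v)$.} Here $\lambda(u,x)=k$, so
\[
P_{<x}*U_{>x}=F(u,x)*[x\vee a,v).
\]
This join is $\VD_{d(u,x)-1+d(x\vee a,v)}$ by induction, \eqref{eq:cone} and Lemma \ref{lem:VD}(1). Every maximal chain of $[u,x]$ already carries the label $k$. By \eqref{eq:key}, extending such a chain to $x\vee a$ raises its weight by at most $1$. Hence $d(u,v)\le d(u,x)+1+d(x\vee a,v)$, as required.

\smallskip
\noindent\emph{Step 2: $U=F(u,v)$ and $P=(u,v)$.} Here $\lambda(u,x)>k$. By \eqref{eq:min}, for $x<z\le v$ we have $\lambda(u,z)=k$ if and only if $\lambda(x,z)=k$. In particular $\lambda(x,v)=k$, and
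\[
P_{<x}*U_{>x}=(u,x)*F(x,v).
\]
This join is $\VD_{d(u,x)+d(x,v)-2}$ by induction and Lemma \ref{lem:VD}(1), so it is $\VD_{d(u,v)-2}$ by \eqref{eq:triangle}.

\smallskip
This completes the induction. The last assertion follows from Lemma \ref{lem:VD}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under either hypothesis, Lemma \ref{lem:count} shows that all $r$ labels occur on every maximal chain of $L$. Thus $d=d(\hat0,\hat1)\ge r$, and Theorem \ref{thm:weight} shows that $|L|$ is $\VD_{r-1}$. Part (1) follows by Lemma \ref{lem:VD}(2).

For (2), suppose that $\skel_{r-1}|L|$ is pure. If its dimension is $r-2$, then (1) applies. Otherwise every maximal chain of $L$ has at least $r+1$ cover relations, and so repeats a label. Then $d\ge r+1$, and we conclude as before.

For (3), Lemma \ref{lem:count}(1) gives $d=\sum_i\min\{h_i,2\}=r+s$.
\end{proof}

\begin{rem}
Part (1), and with it Hersh's conjecture, needs neither $F(u,v)$ nor Step 2. Redefine the weight of a chain to be its number of distinct labels, and run Step 1 with $P=(u,v)$. The link is then $(u,x)*[x\vee a,v)$, and the inequality $d(u,v)\le d(u,x)+1+d(x\vee a,v)$ holds for every $x$ by \eqref{eq:key}. This is the argument outlined in the introduction.
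\end{rem}

Theorem \ref{thm:main} is now proved. We close by showing that the same deletions recover \cite[Corollary 4.13]{Woodroofe}, where the complex need not be pure.

\begin{thm}
If each interval $[m_{i-1},m_i]$ has length at most $2$, then $|L|$ is vertex-decomposable.
\end{thm}

\begin{proof}
We show by induction that $F(u,v)$ and $(u,v)$ are vertex-decomposable, making the same deletions as in the proof of Theorem \ref{thm:weight}. A shedding vertex of a complex is also one of its join with any other complex, so joins preserve vertex-decomposability. Hence $[a,v)$ and all of the links $P_{<x}*U_{>x}$ are vertex-decomposable. It remains to check that each $x$ is a shedding vertex when it is deleted.

Take a facet of $P_{<x}*U_{>x}$, and adjoin $u$ and $v$ to it. Let $y$ and $z$ be the consecutive elements of this chain with $y<x<z$. It suffices to find $t\in U$ with $y<t<z$.

In Step 1 we have $z=x\vee a$. Put $t=y\vee a$, so that $y<t\le z$, and suppose that $t=z$. Then $y\ne u$, since $u\lessdot a$. So $y\in F(u,v)$, and the label $k$ occurs on a maximal chain of $[u,y]$. By \eqref{eq:key}, it occurs at least twice more on a maximal chain of $[y,z]$ through $x$. This contradicts Lemma \ref{lem:count}(1). Hence $t<z$, and $t\in[a,v)$.

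In Step 2 we have $y\lessdot x$ and $u\wedge m_k=y\wedge m_k=x\wedge m_k<z\wedge m_k$. Put $t=y\vee(z\wedge m_k)$, so that $y<t\le z$ and $\lambda(u,t)=k$. If $t=z$, then $x\le y\vee m_k$, and \eqref{eq:cover} gives $x\wedge m_k\not\le y$, which is false. Hence $t<z$, and $t\in F(u,v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BW83}
A.~Bj\"orner and M.~L. Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BW97}
A.~Bj\"orner and M.~L. Wachs, \emph{Shellable nonpure complexes and posets. II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

\bibitem{EN}
A.~Engstr\"om and P.~Nor\'en, \emph{Tverberg's theorem and graph coloring}, Discrete Comput. Geom. \textbf{51} (2014), 207--220, arXiv:1105.1455.

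\bibitem{HS}
P.~Hersh and J.~Shareshian, \emph{Chains of modular elements and lattice connectivity}, Order \textbf{23} (2006), 339--342.

\bibitem{Jonsson}
J.~Jonsson, \emph{Simplicial complexes of graphs}, Lecture Notes in Math., vol.~1928, Springer, Berlin, 2008.

\bibitem{Kozlov}
D.~N. Kozlov, \emph{Order complexes of noncomplemented lattices are nonevasive}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3461--3465.

\bibitem{Liu}
S.-C. Liu, \emph{Left-modular elements and edge labelings}, Ph.D. thesis, Michigan State University, 1999.

\bibitem{PB}
J.~S. Provan and L.~J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

\bibitem{Quillen}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{SW}
J.~Schweig and R.~Woodroofe, \emph{A broad class of shellable lattices}, Adv. Math. \textbf{313} (2017), 537--563, arXiv:1604.03115.

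\bibitem{Stanley}
R.~P. Stanley, \emph{Supersolvable lattices}, Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem{Woodroofe}
R.~Woodroofe, \emph{Chains of modular elements and shellability}, J. Combin. Theory Ser. A \textbf{119} (2012), 1315--1327, arXiv:1104.0936.

\bibitem{Ziegler}
G.~M. Ziegler, \emph{Shellability of chessboard complexes}, Israel J. Math. \textbf{87} (1994), 97--110.

\end{thebibliography}

\end{document}
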